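\documentclass[10pt,reqno]{amsart}
\usepackage{times,fullpage,amsmath,amsthm,amssymb}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\calHom}{\mathcal{H}\mathrm{om}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\per}{per}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Deformation equivalence of stable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask what two smooth varieties must have in common when they lie in the same connected component of the moduli space of stable varieties. We prove that (a) a single component can contain smooth surfaces with any given finite list of finite fundamental groups, and more generally with the fundamental groups of both a quotient orbifold and its coarse space, (b) in every dimension, the only invariant linear combinations of Chern and Hodge numbers come from the Hilbert polynomial and the numbers $h^{0,q}$, and (c) all canonically polarized double covers of smooth toric surfaces with given $K^2$ and $\chi$ lie in one component. The proofs turn flips of triangulated discs into families of Gorenstein stable varieties.
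\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The connected components of the moduli space of stable curves are indexed by the genus, so adding the boundary never joins two smooth curves with different topology. In higher dimensions, the moduli space of canonically polarized manifolds is compactified by the stack $\overline{\mathcal{M}}$ of stable varieties \cite{Kol23}, whose connected components are poorly understood. Following Bhatt, Ho, Patakfalvi and Schnell \cite{BHPS13}, call two stable varieties {\em deformation equivalent} if they lie in the same connected component of $\overline{\mathcal{M}}$. A path between two smooth varieties may run through the boundary, and it is a basic question which of their properties survive.

Several do. The Hilbert polynomial $\chi(\omega_X^m)$ is constant on each component, and so are the Hodge numbers $h^{0,q}$, by Koll\'ar and Kov\'acs \cite{KK10}. Product decompositions persist by \cite{BHPS13}. Manetti \cite{Man01} showed that two $\Q$-Gorenstein smoothings of a surface with quotient singularities are even diffeomorphic. Results in the other direction concern particular families. Notably, Rana and Rollenske \cite{RR24} joined the two deformation types of Horikawa surfaces, which are simply connected but in some cases not diffeomorphic; see also \cite{AEHK25}.

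The purpose of this paper is to show that deformation equivalence is very coarse. Our main theorem concerns fundamental groups. Let a finite group $G$ act, not necessarily faithfully, on a smooth connected projective variety $Y$. The group $\Gamma = \pi_1([Y/G])$ is an extension of $G$ by $\pi_1(Y)$, and it acts on the universal cover of $Y$. An element of $\Gamma$ is {\em elliptic} if it has a fixed point there.

\begin{theorem}
\label{mainthm:groups}
Let $\Gamma$ be as above and let $n \geq 2$. There is a single connected component of $\overline{\mathcal{M}}$ that contains, for every normal subgroup $N \subset \Gamma$ generated by elliptic elements, a smooth $n$-fold with fundamental group $\Gamma/N$.
\end{theorem}

The smallest and largest choices of $N$ give $\pi_1([Y/G])$ and, by \cite{Arm68}, $\pi_1(Y/G)$. Here are some special cases.

\begin{corollary}
\label{cor:groups}
In every dimension $n \geq 2$, each of the following lists of groups occurs among the fundamental groups of the smooth members of one connected component of $\overline{\mathcal{M}}$:
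\begin{enumerate}
\item any finite list of finite groups;
\item the trivial group and any cocompact lattice in $\mathrm{PU}(d,1)$ generated by torsion, such as a cocompact triangle group;
\item $\Pi \wr \Z/2$ and the abelianization of $\Pi$, where $\Pi$ is the fundamental group of any smooth projective variety.
\end{enumerate}
\end{corollary}

Thus neither simple connectedness nor finiteness of the fundamental group is preserved. By (3) and Toledo's examples \cite{Tol93}, residual finiteness is not preserved either.

For linear numerical invariants we can answer the question completely. The corresponding problems for flops and for diffeomorphisms were solved by Totaro \cite{Tot00} and by Kotschick and Schreieder \cite{KS13}.

\begin{theorem}
\label{mainthm:numbers}
A rational linear combination of Chern numbers and Hodge numbers of canonically polarized $n$-folds is invariant under deformation equivalence if and only if it agrees, on all such manifolds, with a linear combination of the numbers $\chi(\omega_X^m)$ and $h^{0,q}(X)$.
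\end{theorem}

For example, the Euler characteristic and the second Betti number are not invariants once $n \geq 3$. Both theorems rest on a method for connecting stable varieties, whose most direct consequence is the following.

\begin{theorem}
\label{mainthm:toric}
Let $X$ and $X'$ be Gorenstein stable surfaces, each admitting a finite morphism of degree $2$ onto a smooth projective toric surface. Then $X$ and $X'$ are deformation equivalent if and only if they have the same $K^2$ and $\chi(\cO)$.
\end{theorem}

On the Noether line $K^2 = 2\chi - 6$ this is due to Rana and Rollenske \cite{RR24}, who also describe how the irreducible components meet. All our equivalences pass only through Gorenstein stable varieties, though usually through non-normal ones. We do not determine what happens if only canonical singularities are allowed, nor do we classify all pairs of groups that occur in one component.

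\subsection*{Comments on proofs}
We first deform auxiliary polarized surfaces $V$ with a boundary curve $D$. These need not be stable and their families need not be $\Q$-Gorenstein, so they are very flexible. A double cover whose branch divisor contains $2D$ turns any such family into a stable one. Branch divisors with a double component are also the key to \cite{RR24}.

When part of $V$ is a union of toric surfaces, it can be rearranged by flipping diagonals of a triangulated disc. This uses standard toric degenerations \cite{Ale02} and a form of Wagner's theorem \cite{Wag36}. For deformations of Stanley--Reisner schemes and their use in joining components of Hilbert schemes, see \cite{AC10,CI16}. The central step, Proposition \ref{prop:trade}, shows that after blowing up some smooth points, a surface with cyclic quotient singularities can be deformed in this way to a resolution. The modification of a triangle in its proof is a form of Symington's surgery \cite{Sym03} and of the mutations of \cite{ACGK12}. Theorem \ref{mainthm:groups} follows by applying this to singular members of a Godeaux--Serre family \cite{Ser58}.

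Theorem \ref{mainthm:numbers} is deduced by the ring-theoretic method of \cite{Tot00,KS13}. It needs just one equivalence, between the Veronese surface and the quartic scroll, which goes back to Pinkham \cite{Pin74}.

\subsection*{Organization of the paper}
The double covers are constructed in \S\ref{sec:covers}. The moves on toric pieces and the removal of singular points occupy \S\ref{sec:local}. The three theorems are proved in \S\ref{sec:global}. Appendix \ref{sec:flips} contains the combinatorial lemma on flips.

\subsection*{Notation}
We work over $\C$, and points are closed. Areas of lattice polygons are normalized so that a unimodular triangle has area $1$, and lengths are lattice lengths. Thus Pick's formula reads $\area = 2i + \per - 2$, where $i$ is the number of interior lattice points. Pullbacks of line bundles are often left implicit.

\section{Toroidal pairs and construction of the double covers}
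\label{sec:covers}

In this section we introduce the auxiliary surfaces, and show that their flat families give rise to stable families.

\subsection{Standard facts}
A {\em stable variety} is a connected projective variety with semi-log canonical (slc) singularities and ample canonical class. We use three known results.
\begin{enumerate}
\item[(F1)] In a flat projective family over a variety, the locus of Gorenstein stable fibers is open, and over it the family defines a morphism to $\overline{\mathcal{M}}$. The openness of the slc condition comes from inversion of adjunction \cite[Theorem 4.9]{Kol13}; see \cite{Kol23}. Koll\'ar's condition holds because the relative dualizing sheaf is invertible.
\item[(F2)] The numbers $h^q(\cO_X)$ are constant on connected components of $\overline{\mathcal{M}}$; see \cite{KK10} and \cite[\S 2.5]{Kol23}.
\item[(F3)] Let $Z$ be smooth and connected, let $f:Z \to \P^N$ be quasi-finite, and let $\Lambda$ be a linear subspace of codimension $c$. If $\Lambda$ is general or $f$ is proper, then $\pi_i(Z,f^{-1}\Lambda) = 0$ for $i \leq \dim Z - c$ \cite[Part II, \S\S 1.1--1.2]{GM88}.
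\end{enumerate}

By a {\em double cover defined by} a line bundle $L$ on $U$ we mean $\Spec(\cO_U \oplus L^{-1})$, with multiplication given by a section of $L^2$.

\begin{lemma}
\label{lem:lefschetz}
Let $U$ be a smooth connected projective $n$-fold and let $L$ be very ample. A general double cover $X \to U$ defined by $L$ is smooth. It induces an isomorphism on $\pi_1$ if $n \geq 2$, and on $H^2$ if $n \geq 3$.
\end{lemma}

\begin{proof}
Let $z$ be the tautological section of $L$ on the total space of $L$. Apply Bertini's theorem and (F3) to the map given by $z^2$, $zH^0(L)$ and $H^0(L^2)$, and complete the square.
\end{proof}

\subsection{Toroidal pairs}
Let $U_1,\dots,U_r$ be normal affine toric surfaces, each with a fixed point and hence with two boundary lines. Glue one boundary line of $U_j$ to one of $U_{j+1}$ by the toric isomorphism, so as to form either a {\em path} ($r \geq 1$) or a {\em cycle} ($r \geq 2$). The functions on the result are the tuples of functions that agree on the glued lines. The boundary of a path is the union of its two unglued lines, which is a nodal curve. The boundary of a cycle is empty.

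\begin{definition}
A {\em toroidal pair} $(V,D)$ is a connected projective surface with a curve on it which, after completion at any point, is isomorphic to the completion at some point of a path or cycle with its boundary. A {\em triple} $(V,D,A)$ is a toroidal pair with an ample line bundle.
\end{definition}

Note that $V$ is smooth at every smooth point of $D$.

\begin{lemma}
\label{lem:toroidal}
If $(V,D)$ is toroidal, then $V$ is Cohen--Macaulay, $(V,D)$ is slc, and $\omega_V \simeq \mathcal{I}_D \otimes K_{V,D}$ for a line bundle $K_{V,D}$.
\end{lemma}

\begin{proof}
Put $K_{V,D} = \calHom(\mathcal{I}_D,\omega_V)$. The claims can now be checked on paths and cycles. These are built by successively gluing Cohen--Macaulay surfaces along reduced curves, so they are Cohen--Macaulay. It follows that $\mathcal{I}_D$ satisfies $S_2$.

On $U_j$, the form $d\log x \wedge d\log y$ generates the log canonical sheaf. Orient the cones coherently along the path or cycle. Then these forms have opposite residues on each glued line, so multiplication by them is an isomorphism $\mathcal{I}_D \to \omega_V$ away from the origin. Both sheaves are $S_2$, so it is an isomorphism everywhere. Finally, the normalization of $(V,D)$ is a disjoint union of toric pairs, which are log canonical.
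\end{proof}

\begin{lemma}
\label{lem:glue}
Let $(V_1,D_1+C)$ and $(V_2,D_2+C)$ be toroidal pairs with a common nonempty curve $C$, such that $C \cap D_1 = C \cap D_2$. Then $(V_1 \cup_C V_2, D_1 \cup D_2)$ is toroidal.
\end{lemma}

\begin{proof}
At a node of $C$ two paths are glued into a cycle, and at a point of $C \cap D_1$ they are glued into a longer path. At the other points of $C$ we get normal crossings.

It remains to see that the choice of gluing isomorphism does not affect the formal structure. Let $x = \chi^{m_0}$ be the coordinate on a boundary line of a toric germ, and let $\lambda$ be an integral linear form with $\lambda(m_0)=1$. A substitution $x \mapsto xu(x)$ with $u(0)=1$ extends by $\chi^m \mapsto u(x)^{\lambda(m)}\chi^m$, and this fixes the other boundary line. The torus rescales the two lines independently. Hence the two lines can be reparametrized arbitrarily.
\end{proof}

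\begin{definition}
A {\em family of triples} is a flat projective morphism $\mathcal{V} \to T$ to a smooth connected curve, with a $T$-flat closed subscheme $\mathcal{D}$ and a line bundle $\mathcal{A}$, all of whose fibers are triples. Two triples are {\em linked} if they are the ends of a finite chain of triples in which any two neighbors are fibers of one family.
\end{definition}

\subsection{The stability of double covers}
Fix a smooth connected projective variety $W$, possibly a point, and a very ample line bundle $H$ on $W$ such that $\omega_W \otimes H$ is ample. Given a triple $(V,D,A)$ and $k \geq 1$, put $U = V \times W$ and $M = A^k \boxtimes H$. A section $b \in H^0(M^2)$ gives a map $M^{-2} \to \cO_U$, and hence a scheme
\[ X_b = \Spec\big(\cO_U \oplus (\mathcal{I}_{D \times W} \otimes M^{-1})\big) \stackrel{\pi}{\longrightarrow} U. \]

\begin{lemma}
\label{lem:stable}
Assume that $A^{2k}$ is globally generated and that $K_{V,D} \otimes A^k$ is ample. Then $X_b$ is a Gorenstein stable variety for general $b$.
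\end{lemma}

\begin{proof}
Let $P = (K_{V,D} \otimes A^k) \boxtimes (\omega_W \otimes H)$, an ample line bundle. By Lemma \ref{lem:toroidal} we have $\pi_*\cO_{X_b} = \cO_U \oplus (\omega_U \otimes P^{-1})$, so $X_b$ is Cohen--Macaulay. Duality gives
\[ \pi_*\omega_{X_b} = \calHom(\pi_*\cO_{X_b},\omega_U) = \omega_U \oplus P, \]
and the induced map $P \otimes \pi_*\cO_{X_b} \to \pi_*\omega_{X_b}$ is an isomorphism. Thus $\omega_{X_b} \simeq \pi^*P$ is invertible and ample.

Let $B$ be the divisor of $b$. By Bertini's theorem, $B$ is reduced and $(U, D \times W + \frac12 B)$ is slc. The map $\pi$ is \'etale away from $B$ and $D \times W$. At general points of these divisors it has local equations $z^2=y$ and $z^2=y^2$, respectively. So $X_b$ is at worst nodal in codimension $1$. Its normalization is the double cover of the normalization of $U$ branched along $B$, and its conductor is the preimage of $D \times W$ and of the conductor of $U$. Log canonicity is preserved by finite crepant pullback, so $X_b$ is slc. Finally, $X_b$ is connected because $U$ is connected and $B$ meets all of its components.
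\end{proof}

\begin{proposition}
\label{prop:covers}
Let $(V,D,A)$ and $(V',D',A')$ be linked, with $V$ and $V'$ smooth. Let $k$ satisfy the hypotheses of Lemma \ref{lem:stable} for each triple in the chain, and assume that $h^0(A^{2k})$ is constant in each of the families; this holds for all $k \gg 0$. Let $X$ and $X'$ be Gorenstein stable double covers of $V \times W$ and $V' \times W$ defined by
\[ L = A^k(D) \boxtimes H \quad \textrm{and} \quad L' = A'^k(D') \boxtimes H. \]
Then $X$ and $X'$ are deformation equivalent.
\end{proposition}

\begin{proof}
Consider one of the families, over a curve $T$. By Grauert's theorem, the spaces $H^0(V_t \times W, M_t^2)$ are the fibers of a vector bundle $E \to T$. Since $\mathcal{D}$ is flat, its ideal sheaf is flat and commutes with base change. Hence the schemes $X_b$ form a flat projective family over $E$. By (F1), the Gorenstein stable ones are parametrized by an open subset of the irreducible variety $E$, so they are all deformation equivalent. By Lemma \ref{lem:stable}, this subset meets the fibers over the triples in the chain. So the general $X_b$ for the first triple is equivalent to the general $X_b$ for the last.

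When $V$ is smooth, $X_b$ is the double cover given by $s_D^2b \in H^0(L^2)$, where $s_D$ is an equation of $D$. Applying (F1) over the vector space $H^0(L^2)$ shows that it is equivalent to $X$. The same holds for $X'$.
\end{proof}

\section{The local theory}
\label{sec:local}

We now produce linked triples by changing a toric piece of a surface and leaving the rest alone. In \S\ref{sec:discs} we show that only the area and perimeter of such a piece matter. In \S\ref{sec:trade} we use this to remove singular points.

\subsection{Lattice discs}
\label{sec:discs}

A {\em lattice disc} $\Delta$ is a closed disc assembled from finitely many convex lattice polygons, its {\em cells}. The cells are glued along edges of equal length, and any two are disjoint or meet in a common face.

Let $\C[\Delta]$ be the graded ring whose part of degree $k>0$ has a basis $\chi^{u,k}$ indexed by the $\frac1k$-integral points $u \in \Delta$. Two basis elements multiply as monomials if they lie in a common cell, and to zero otherwise. Then $V_\Delta = \Proj \C[\Delta]$ is the union of the toric surfaces of the cells. Let $D_\Delta$ be the curve corresponding to $\partial\Delta$, and let $A_\Delta = \cO(1)$.

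The stars of vertices are paths or cycles, so $(V_\Delta,D_\Delta,A_\Delta)$ is a triple. The line bundle $A_\Delta$ is globally generated. A section of $A_\Delta^k$ is a compatible collection of sections on the cells, so
\begin{equation}
\label{eq:sections}
H^0(A_\Delta^k) = \C[\Delta]_k, \qquad K_{V_\Delta,D_\Delta} \simeq \cO.
\end{equation}
The second formula follows from the proof of Lemma \ref{lem:toroidal}, as $\Delta$ is orientable.

Let $\alpha \subset \partial\Delta$ be an arc made of edges of length $1$, and let $C_\alpha$ be the corresponding chain of lines. We say that a triple $(V,D,A)$ has the {\em patch} $(\Delta,\alpha)$ if it is obtained as in Lemma \ref{lem:glue} by gluing $(V_\Delta,D_\Delta)$ along $C_\alpha$ to a toroidal pair $(R,D_R+C_\alpha)$, and if $A$ restricts to $A_\Delta$. We also allow $R$ and $\alpha$ to be empty. If $\alpha'$ has as many edges as $\alpha$, we can {\em replace} the patch by $(\Delta',\alpha')$.

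Suppose that the patch moves in a family of triples of lattice discs, in which $C_\alpha$, its two end points and its polarization stay constant. Gluing to $R \times T$ then gives a family of triples. Indeed, flatness and compatibility with base change follow from the exact sequence
\[ 0 \to \cO_{\mathcal{V}_1 \cup \mathcal{V}_2} \to \cO_{\mathcal{V}_1} \oplus \cO_{\mathcal{V}_2} \to \cO_{\mathcal{V}_1 \cap \mathcal{V}_2} \to 0, \]
and likewise for the boundary. We use two such families.

To {\em pull} a lattice point $v \in \Delta$ is to cut every cell containing $v$ into the triangles that join $v$ to the edges not containing $v$.

\begin{lemma}
\label{lem:pull}
Pulling a lattice point $v \notin \alpha$ in a patch gives a linked triple.
\end{lemma}

\begin{proof}
Let $\Delta'$ be the subdivision. Let $\varphi$ be the function that is affine on its cells, equal to $-c$ at $v$, and zero at all other vertices. For sufficiently divisible $c>0$ it is integral on each cell of $\Delta'$. On each cell of $\Delta$ it is convex, and its domains of linearity are the new cells. Hence the elements $t^{k\varphi(u)}\chi^{u,k}$ are a basis of a $\C[t]$-subalgebra of $\C[\Delta][t^{\pm1}]$. Its fiber is $\C[\Delta']$ at $t=0$ and $\C[\Delta]$ elsewhere. The same description applies to the boundary, and the family is constant along $C_\alpha$ because $\varphi|_\alpha=0$.
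\end{proof}

Now suppose that all cells of $\Delta$ are unimodular triangles, so that $V_\Delta$ is a union of coordinate planes. Let $abc$ and $bcd$ be adjacent triangles such that $ad$ is not an edge. The {\em flip} of $bc$ replaces them by $abd$ and $acd$.

\begin{lemma}
\label{lem:flip}
A flip in a patch gives a linked triple.
\end{lemma}

\begin{proof}
Let $V^\circ \subset V_\Delta$ correspond to the subcomplex obtained by deleting the interior of the quadrilateral $abdc$. The four sides of the quadrilateral give the base locus of the pencil $\lambda x_ax_d = \mu x_bx_c$ of quadrics in $\P^3$. Glue $V^\circ \times \P^1$ to the total space of this pencil along the base locus. The two special fibers are the surfaces of the two triangulations. After rescaling $x_a$, every other fiber is the surface of the lattice disc in which $abdc$ is a unit square. The boundary lies in $V^\circ$, so it is constant.
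\end{proof}

\begin{proposition}
\label{prop:patch}
Let $\Delta$ and $\Delta'$ be lattice discs with the same area and perimeter, all of whose cells are triangles. Then replacing a patch $(\Delta,\alpha)$ by $(\Delta',\alpha')$ gives a linked triple.
\end{proposition}

\begin{proof}
Pull, one at a time, all lattice points that are not vertices. None of them lies on the marked arcs. By Lemma \ref{lem:pull}, we may therefore assume that all cells are unimodular. The two triangulations now have the same numbers of triangles and of boundary edges, and hence of interior vertices. Extend the identification of $\alpha$ with $\alpha'$ to the two boundary cycles, and apply Lemmas \ref{lem:wagner} and \ref{lem:flip}.
\end{proof}

\subsection{Trading singular points for blow-ups}
\label{sec:trade}

We first record an ampleness bound that does not depend on the position of the points.

\begin{lemma}
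\label{lem:ample}
Let $V_1 \to V$ be a birational morphism of projective surfaces, let $A$ be very ample on $V$, and let $B$ be ample on $V_1$. Blow up $r$ distinct smooth points of $V_1$ in the locus where $V_1 \to V$ is an isomorphism, with exceptional curves $E_j$. If $a_j \in \{1,2\}$, then $B \otimes A^{2r}(-\sum a_jE_j)$ is ample.
\end{lemma}

\begin{proof}
In additive notation, $B-\epsilon\sum E_j$ is ample for small $\epsilon>0$, while $A$ and each $A-E_j$ are globally generated. The given class is the sum of the first class and a nonnegative combination of the others.
\end{proof}

Let $(V,D,A)$ be a triple with $V$ normal and $A$ very ample. Given a set $\mathbf{p}$ of $r$ smooth points of $D$ and an integer $c>2r$, we obtain a triple
\[ \Bl_{\mathbf{p},c}(V,D,A) = \Big(\Bl_{\mathbf{p}}V,\ \textrm{strict transform of } D,\ A^c\big(-2\textstyle\sum E_j\big)\Big). \]

\begin{proposition}
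\label{prop:trade}
There is an integer $r_0$, depending on $(V,D)$, with the following property. For every $r \geq r_0$ and every sufficiently large $c$, there is a set $\mathbf{p}$ of $r$ smooth points of $D$ such that $\Bl_{\mathbf{p},c}(V,D,A)$ is linked to a triple whose surface is smooth and birational to $V$. Here $D$ is assumed nonempty.
\end{proposition}

\begin{proof}
We degenerate a blow-up of $V$ and a blow-up of its minimal resolution to two triples that differ only in a patch. We describe the construction at one singular point $o \in V$. It is to be carried out at all singular points simultaneously.

\smallskip
{\em Step 1: numerical choices.} The completion of $(V,D)$ at $o$ is that of a toric pair. Choose lattice coordinates $(\xi,\eta)$ in which its cone of monomials is
\[ \sigma = \{\eta \geq 0,\ \xi \geq \lambda\eta\}, \qquad \lambda \in \Q_{>0}. \]
Let $F \geq 0$ be an exceptional divisor on the minimal resolution such that $-F$ is relatively ample. Let $\sigma' \subset \sigma$ be the lattice polyhedron of $-F$; its complement in $\sigma$ is bounded. Take a large integer $h$ such that $e = \sigma \cap \{\xi=h\}$ is a lattice segment, and let $\Theta$ and $\Theta'$ be the parts of $\sigma$ and $\sigma'$ where $\xi \leq h$. Put
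\[ \delta = i(\Theta)-i(\Theta'), \qquad \beta = \per(\Theta')-\per(\Theta). \]
These integers do not depend on $h$, and $\delta \geq 0$. The perimeter of a polygon is the degree of its polarization on the anticanonical divisor. Therefore $\beta = K \cdot F$, which is nonnegative because the resolution is minimal.

We shall run the same construction for two sets of data:
\[ (P,a,\rho) = (\sigma,\,2,\,\delta) \qquad \textrm{and} \qquad (P,a,\rho) = (\sigma',\,1,\,2\delta+\beta). \]
In each case $\rho$ points will be blown up with weight $a$. Pick's formula gives
\begin{equation}
\label{eq:match}
\area(\Theta)-4\delta = \area(\Theta')-(2\delta+\beta), \qquad \per(\Theta)-2\delta = \per(\Theta')-(2\delta+\beta).
\end{equation}
Let $r_0$ be the sum of the numbers $\delta$ over all singular points. Let $V_P$ denote $V$ in the first case and its minimal resolution in the second, and let $D_P \subset V_P$ be the reduced preimage of $D$.

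\smallskip
{\em Step 2: splitting off toric components.} For large $h$, the point $v=(h-1,a)$ is interior to $P \cap \{\xi \leq h\}$. Subdivide $P$ into the unbounded cell $P_\infty = P \cap \{\xi \geq h\}$ and the triangles joining $v$ to the edges of $P \cap \{\xi \leq h\}$. Let $\psi$ be affine on these cells, equal to $1$ at $v$, and zero on $P_\infty$ and at the other vertices. For suitably divisible $c_1 \gg c_2>0$, the function
\[ \varphi = c_1\max(h-\xi,0)-c_2\psi \]
is nonnegative, convex and integral on each cell, and the cells are its domains of linearity.

The monomials $\chi^ut^j$ with $u \in P$ and $j \geq \varphi(u)$ span an ideal that contains a power of the maximal ideal of $o$. It therefore defines an ideal sheaf on $V \times \A^1$. Let $\mathcal{V}$ be its normalized blow-up, with relatively ample tautological bundle $\cO(1)$. Blowing up and normalizing commute with completion, so over $o$ the scheme $\mathcal{V}$ is described by the toric variety of the polyhedron above the graph of $\varphi$.

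In particular, the fibers over $t \neq 0$ are $V_P$. The fiber over $0$ is reduced. It is the union of the toric surfaces of the triangles and of the blow-up $V_\infty$ of $V$ defined by $P_\infty$. Let $\mathcal{D}$ be the closure of $D_P \times (\A^1 \setminus 0)$. The same toric description shows that all fibers of $(\mathcal{V},\mathcal{D})$ are toroidal.

Two of the triangles have a special role. Let $Q$ be the one with base $e$. It has height $1$, so its other two sides have length $1$. Let $S$ be the one whose base $[h_0,h]$ lies on the $\xi$-axis. It has height $a$. We take $h$ so large that $h-h_0>a\rho$.

\smallskip
{\em Step 3: shortening a triangle.} Let $x,y$ be the torus coordinates on $V_S$, so that $y=0$ is the curve of the base. Choose a monic polynomial $q(x)$ of degree $\rho$ with distinct roots and $q(0)=1$. Let $\widetilde{V}_S$ be the blow-up at the $\rho$ points $q(x)=y=0$, and put $B_S = A_S(-a\sum E_j)$.

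A section $\sum_j y^jf_j(x)$ of $A_S^k$ vanishes to order $ak$ at these points exactly when $q^{ak-j}$ divides $f_j$ for every $j$. Let $S^-$ be the triangle with apex $v$ and base $[h_0,h-a\rho]$. Then
\[ x^iy^j \longmapsto x^iy^jq(x)^{ak-j} \qquad \big((i,j) \in kS^-\big) \]
is an isomorphism of graded rings $\C[S^-] \to \bigoplus_k H^0(B_S^k)$.

The sections of $B_S$ given by the three vertices of $S^-$ have no common zero. So we obtain a birational morphism $\widetilde{V}_S \to V_{S^-}$, under which $A_{S^-}$ pulls back to $B_S$. Both surfaces have rational singularities, so the derived direct image of $\cO$ is $\cO$. The morphism is an isomorphism on the strict transform of the toric boundary. On the two sides through $v$ it is the toric identification, including polarizations, because the first and last coefficients of $q$ are $1$. Passing from $S$ to $S^-$ lowers the area by $a^2\rho$ and the length of the base by $a\rho$.

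\smallskip
{\em Step 4: doing this in the family.} Both $\mathcal{V}$ and $\mathcal{D}$ are smooth over $\A^1$ at the $\rho$ points just chosen. After passing to an \'etale neighborhood $(T,0)$ of $0 \in \A^1$, extend these points to sections of $\mathcal{D}$. Also fix $r-r_0$ further smooth points of $D$, the same for both sets of data, and regard them as constant sections. After shrinking $T$, all these sections are disjoint, and for $t \neq 0$ they lie over smooth points of $D$.

Blow up the sections to get a flat family $f:\widetilde{\mathcal{V}} \to T$. The strict transform of $\mathcal{D}$ is isomorphic to $\mathcal{D}$. Put
\[ \mathcal{B} = A^c \otimes \cO(1)\big(-a\textstyle\sum E_j-2\sum E'_l\big), \]
where the $E_j$ come from the first kind of section and the $E'_l$ from the constant ones. For $c \gg 0$, Lemma \ref{lem:ample} shows that $\mathcal{B}$ is ample on the fibers over $t \neq 0$ and on the blow-up of $V_\infty$.

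Let $V^-$ be the surface obtained from the central fiber $\widetilde{V}_0$ by putting $V_{S^-}$ in place of $\widetilde{V}_S$. By Step 3 there is a morphism $g:\widetilde{V}_0 \to V^-$ such that $\mathcal{B}|_{\widetilde{V}_0} = g^*A^-$ with $A^-$ ample. The gluing sequence of \S\ref{sec:discs} gives $\mathrm{R}g_*\cO=\cO$. Hence, for all $k \gg 0$, the restriction of $\mathcal{B}^k$ to $\widetilde{V}_0$ is globally generated and has no higher cohomology, and its sections extend to a neighborhood of $0$.

After shrinking $T$, we get a morphism from $\widetilde{\mathcal{V}}$ to the flat projective family $\Proj\bigoplus_k f_*\mathcal{B}^k$. It is an isomorphism over $t \neq 0$ and equals $g$ over $0$. The bundle $\mathcal{B}$ descends, since two consecutive powers do. The map on $\mathcal{D}$ is a closed immersion, since it is proper and is a closed immersion on every fiber. We have thus constructed a family of triples with special surface $V^-$.

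\smallskip
{\em Step 5: comparison.} For the first set of data, a general fiber of this family is $\Bl_{\mathbf{p},c}(V,D,A)$ for a set $\mathbf{p}$ of $r$ points. For the second, its surface is a smooth blow-up of the minimal resolution of $V$.

Let $R \subset V^-$ be the union of the blown-up $V_\infty$ and $V_Q$. As a polarized surface with boundary, $R$ is the same in both cases: the cells $P_\infty$ coincide, and the two triangles $Q$ differ by a lattice shear fixing $e$. The remaining triangles, with $S^-$ in place of $S$, form a lattice disc. It is a patch, attached to $R$ along the two sides of $Q$ through $v$. By Step 3 and \eqref{eq:match}, the two patches have the same area and the same perimeter. Proposition \ref{prop:patch}, applied at one singular point after another, links the two special fibers.
\end{proof}

\section{The global theory}
\label{sec:global}

We now prove the results stated in \S\ref{sec:intro}, beginning with the one that needs only \S\ref{sec:discs}.

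\subsection{Double covers of toric surfaces}
\label{sec:toric}

\begin{lemma}
\label{lem:polygons}
Two lattice polygons with the same area and perimeter define linked triples, and the chain can be chosen so that $k=1$ satisfies the conditions in Proposition \ref{prop:covers}.
\end{lemma}

\begin{proof}
Pull a vertex of each polygon and apply Proposition \ref{prop:patch} with $R$ empty. Every fiber that occurs is the triple of a lattice disc. The families preserve the dimensions of the graded pieces of $\C[\Delta]$, so the last claim follows from \eqref{eq:sections}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm:toric}]
The numbers $K^2$ and $\chi(\cO)$ are determined by the Hilbert polynomial, which gives one implication. Conversely, let $\pi:X \to V$ be as in the theorem. It is flat because $X$ is Cohen--Macaulay, so it is a double cover defined by a line bundle $L$. Since $\omega_X = \pi^*(\omega_V \otimes L)$, the bundle $A=\omega_V \otimes L$ is ample. Moreover $L=A(D)$, where $D$ is the toric boundary, and
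\[ K_X^2 = 2A^2, \qquad \chi(\cO_X) = 1+h^0(A). \]
These numbers determine the area of the polygon of $A$ and its number of lattice points, and hence its perimeter. Now apply Lemma \ref{lem:polygons} and Proposition \ref{prop:covers} with $W$ a point.
\end{proof}

\subsection{Surfaces with prescribed singular points}

Let $Y$, $G$ and $\Gamma$ be as in Theorem \ref{mainthm:groups}. An element $g \in G$ and a connected component of $Y^g$ determine a conjugacy class of elliptic elements, and every such class arises in this way. So the nontrivial classes have finitely many representatives $\gamma_1,\dots,\gamma_s$. Let $g_i \in G$ and $y_i \in Y^{g_i}$ give rise to $\gamma_i$, and let $m_i \geq 2$ be the order of $g_i$. For $I \subset \{1,\dots,s\}$, let $N_I$ be the normal closure of $\{\gamma_i : i \in I\}$. Every subgroup $N$ in the theorem is of this form.

\begin{lemma}
\label{lem:reflection}
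Choose primitive $m_i$-th roots of unity $\zeta_i$. There exist a smooth projective variety $Y'$ with a faithful $G$-action, an equivariant morphism $Y' \to Y$ inducing an isomorphism on $\pi_1$, and points $y_i'$ over $y_i$ in distinct orbits, such that $y_i'$ has stabilizer $\langle g_i\rangle$ and $g_i^*$ has eigenvalues $(\zeta_i,1,\dots,1)$ on its cotangent space.
\end{lemma}

\begin{proof}
Compactify the regular representation $\C[G]$ to a projective space $\P$. The points $w_i = i\sum_{g \in \langle g_i\rangle}g$ lie in distinct orbits and have stabilizers $\langle g_i\rangle$. At $(y_i,w_i) \in Y \times \P$, choose local coordinates with $g_i^*t_j=\zeta_i^{a_j}t_j$, where $a_j \geq 1$. We can take $a_1=1$, since the regular representation contains every character of $\langle g_i\rangle$.

Perform the weighted blow-up with weights $a_j$ at this point and at its translates. It has a smooth chart $t_1=\tau_1$, $t_j=\tau_1^{a_j}\tau_j$, in which $g_i^*$ multiplies $\tau_1$ by $\zeta_i$ and fixes the other coordinates. Let $y_i'$ be the origin of this chart, and let $Y'$ be an equivariant resolution that is an isomorphism over the smooth locus. The statement on $\pi_1$ follows from birational invariance.
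\end{proof}

Apply the lemma to $Y$ with the roots $\zeta_i$, and to a point once with the roots $\zeta_i^{-1}$ and once with the roots $\zeta_i$. Let $Z$ be the product of the three resulting varieties, with the diagonal action, and write $\dim Z=d+3$. Then $\pi_1([Z/G])=\Gamma$. As $G$ acts faithfully on each factor, the non-free locus has dimension at most $d$. There are points $z_i \in Z$ in distinct orbits, with stabilizers $\langle g_i\rangle$ and local coordinates
\[ (x,y,z,u_1,\dots,u_d) \quad \textrm{of eigenvalues} \quad (\zeta_i,\zeta_i^{-1},\zeta_i,1,\dots,1). \]
The stabilizer of $z_i$ determines the conjugacy class of $\langle\gamma_i\rangle$ in $\Gamma$.

Fix a sufficiently high power $A$ of an ample line bundle on $Z/G$. Let $\Sigma \subset Z$ be the divisor of a general invariant section of the ample bundle $\omega_Z^{-1} \otimes A$. It is smooth on the free locus. At $z_i$, its equation is a general function of eigenvalue $\zeta_i$, so we may choose the coordinates with $\Sigma=\{z=0\}$.

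For $\mathbf{f}=(f_0,\dots,f_d) \in H^0(Z/G,A)^{d+1}$, let $Z_{\mathbf{f}} \subset Z$ be the zero scheme, and put
\[ V_{\mathbf{f}} = Z_{\mathbf{f}}/G, \qquad D_{\mathbf{f}} = (Z_{\mathbf{f}} \cap \Sigma)/G. \]
Let $\mathcal{U}$ be the dense open set of tuples for which $Z_{\mathbf{f}}$ is a smooth surface in the free locus that meets $\Sigma$ transversally. For $\mathbf{f} \in \mathcal{U}$, fact (F3) gives $\pi_1(V_{\mathbf{f}})=\Gamma$. The curve $D_{\mathbf{f}}$ is smooth and ample, and hence connected.

\begin{proposition}
\label{prop:wahl}
For every $I$ there is a family of triples over a pointed curve $(T,0)$ whose fibers over $t \neq 0$ are of the form $(V_{\mathbf{f}},D_{\mathbf{f}},A)$ with $\mathbf{f} \in \mathcal{U}$, and whose special fiber $(V_I,D_I,A)$ is normal. Every smooth projective surface birational to $V_I$ has fundamental group $\Gamma/N_I$.
\end{proposition}

\begin{proof}
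Trivialize $A$ near the images of the $z_i$, and choose $\mathbf{f}$ general subject to
\[ f_0 \equiv xy-z^{m_i}, \qquad f_j \equiv u_j \quad (1 \leq j \leq d) \qquad \textrm{modulo } \mathfrak{m}_{z_i}^{m_i+1}, \quad \textrm{for } i \in I. \]
The prescribed functions are invariant and $A$ is sufficiently ample, so this is possible and creates no other base points. Put $(V_I,D_I)=(V_{\mathbf{f}},D_{\mathbf{f}})$. By Bertini's theorem, away from the orbits of these $z_i$, the scheme $Z_{\mathbf{f}}$ is a smooth surface in the free locus that is transversal to $\Sigma$.

At $z_i$ we may use $f_1,\dots,f_d$ as the coordinates $u_j$. On $\{u=0\}$, the equivariant Morse lemma with parameter $z$ brings $f_0$ to the form $xy-\varepsilon z^{m_i}$ with $\varepsilon$ an invariant unit, which we absorb into $x$. So $(V_I,D_I)$ is locally the quotient of the toric pair $(\{xy=z^{m_i}\},\{z=0\})$ by a finite subgroup of its torus. Hence it is normal and toroidal. Its singular points are Wahl singularities \cite{Wah81}.

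Join $\mathbf{f}$ to a point of $\mathcal{U}$ by a line, and delete the other points of the line that lie outside $\mathcal{U}$. The resulting families in $Z$ are complete intersections, and hence flat. Taking $G$-invariants preserves flatness and commutes with base change, so we get the required family.

Topologically, $V_I$ is obtained from a nearby smooth fiber by collapsing one Milnor fiber $B_i$ to a point for each $i \in I$. Here $B_i$ is the free quotient by $\langle g_i\rangle$ of the Milnor fiber of $xy=z^{m_i}$, which is simply connected and lies in a small ball around $z_i$. Thus the image of $\pi_1(B_i)$ in $\Gamma$ is conjugate to $\langle\gamma_i\rangle$. Van Kampen's theorem gives $\pi_1(V_I)=\Gamma/N_I$. The exceptional fibers of the minimal resolution are chains of rational curves, so resolving does not change $\pi_1$.
\end{proof}

\subsection{Fundamental groups}

\begin{proof}[Proof of Theorem \ref{mainthm:groups}]
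Choose $r$, and then $c>2r$, so large that Proposition \ref{prop:trade} applies to each of the finitely many triples $(V_I,D_I,A)$. Consider the triples
\begin{equation}
\label{eq:hub}
\Bl_{\mathbf{p},c}(V_{\mathbf{f}},D_{\mathbf{f}},A), \qquad \mathbf{f} \in \mathcal{U}, \quad \mathbf{p} \subset D_{\mathbf{f}}, \quad |\mathbf{p}|=r.
\end{equation}
Since $\mathcal{U}$ and the curves $D_{\mathbf{f}}$ are irreducible, these triples are parametrized by an irreducible variety. So they are all linked to one another.

Fix $I$, and let $\mathbf{p} \subset D_I$ be given by Proposition \ref{prop:trade}. After an \'etale base change, its points extend to disjoint sections of the boundary in the family of Proposition \ref{prop:wahl}. Blowing up these sections links $\Bl_{\mathbf{p},c}(V_I,D_I,A)$ to one of the triples \eqref{eq:hub}. On the other hand, by Propositions \ref{prop:trade} and \ref{prop:wahl}, it is linked to a triple whose surface $V_I'$ is smooth with $\pi_1(V_I')=\Gamma/N_I$.

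Thus the triples on the surfaces $V_I'$ are all linked. Take $W=\P^{n-2}$, $H=\cO(n)$ and $k \gg 0$, and let $X_I$ be a general double cover of $V_I' \times W$ as in Proposition \ref{prop:covers}. By Lemma \ref{lem:lefschetz}, it is smooth with fundamental group $\Gamma/N_I$, and its canonical bundle is ample. By Proposition \ref{prop:covers}, all the $X_I$ are deformation equivalent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
For (1), let $Y$ be a point and let $G$ be the product of the given groups; then every element is elliptic. For (2), let $Y$ be the quotient of the ball by a torsion-free normal subgroup of finite index, and recall that torsion elements have fixed points in the ball. For (3), write $\Pi=\pi_1(M)$ and let $\Z/2$ exchange the factors of $Y=M \times M$. The quotient of $\Pi \wr \Z/2$ by the normal closure of the exchange is the abelianization of $\Pi$.
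\end{proof}

\subsection{Chern and Hodge numbers}

Let $s_n$ be the Chern number given by the sum of the $n$-th powers of the Chern roots.

\begin{lemma}
\label{lem:examples}
For $l \geq n \geq 3$ there are deformation equivalent canonically polarized $n$-folds $X_{n,l}$ and $X'_{n,l}$ with
\[ s_n(X_{n,l})-s_n(X'_{n,l}) = 2(1-2^n)\binom{n}{2}l^{n-2}, \qquad h^{1,1}(X_{n,l})=2, \qquad h^{1,1}(X'_{n,l})=3. \]
\end{lemma}

\begin{proof}
The polygons of $(\P^2,\cO(2))$ and $(\P^1 \times \P^1,\cO(1,2))$ both have area $4$ and perimeter $6$. Let $X_{n,l}$ and $X'_{n,l}$ be general double covers of $\P^2 \times \P^{n-2}$ and $\P^1 \times \P^1 \times \P^{n-2}$, defined by $L=\cO(5,l)$ and $L'=\cO(3,4,l)$. They are canonically polarized, and they are equivalent by Lemma \ref{lem:polygons} and Proposition \ref{prop:covers}. Lemma \ref{lem:lefschetz} gives $h^{1,1}$.

A smooth double cover $X \to U$ is a divisor of class $L^2$ in the total space of $L$. So $T_X$ is the pullback of $T_U+L-L^2$ in $K$-theory, and
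\[ s_n(X) = 2s_n(U)+2(1-2^n)c_1(L)^n. \]
The number $s_n$ vanishes on nontrivial products, and $c_1(L)^n-c_1(L')^n = \binom{n}{2}(25-24)l^{n-2}$.
\end{proof}

For instance, $X_{3,3}$ and $X'_{3,3}$ have $K^3=24$, and their Euler characteristics are $-1306$ and $-1264$.

Let $\Omega$ be the rational complex cobordism ring. By Milnor's theorem \cite{Mil60}, it is a polynomial ring on any sequence of classes, one in each dimension $n \geq 1$, with $s_n \neq 0$. Let $\mathcal{H}$ be the graded ring spanned over $\Q$ by the Hodge polynomials $\sum h^{p,q}x^py^qz^{\dim X}$ of smooth projective varieties. Kotschick and Schreieder \cite{KS13} prove that it is the polynomial ring on
\[ \mathsf{a}=(1+xy)z, \qquad \mathsf{b}=(x+y)z, \qquad \mathsf{c}=xyz^2. \]

\begin{proof}[Proof of Theorem \ref{mainthm:numbers}]
Let $\mathcal{C} \subset \Omega \times \mathcal{H}$ be the graded subring spanned by the classes of canonically polarized manifolds, including the point. It surjects onto $\Omega$, because a hypersurface of degree $e=n+3$ in $\P^{n+1}$ has $s_n=e(n+2-e^n) \neq 0$. It surjects onto $\mathcal{H}$, because a curve of genus $g$ has class $\mathsf{a}+g\mathsf{b}$, and the class of a surface of nonzero signature involves $\mathsf{c}$.

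Let $J \subset \mathcal{C}$ be spanned by the differences of deformation equivalent manifolds. Products of stable families are stable \cite[\S 2.3]{BHPS13}, so $J$ is an ideal. The Hilbert polynomial vanishes on $J$, and so do the $h^{0,q}$ by (F2). By linear duality, it suffices to show that every $w \in \mathcal{C}_n$ on which these all vanish lies in $J$.

We first treat the Chern numbers. Let $J_\Omega \subset \Omega$ be the image of $J$. By Lemma \ref{lem:examples}, the ring $\Omega/J_\Omega$ is generated in degrees $1$ and $2$. As generators take the class $u$ of a curve of genus $2$ and the class $v$ with $c_1^2=0$ and $c_2=12$. The monomials $u^{n-2j}v^j$ have Hilbert polynomials $(2m-1)^{n-2j}$, which are linearly independent. So $J_\Omega$ contains every homogeneous class with zero Hilbert polynomial. After subtracting an element of $J$, we may assume that $w=(0,h)$ with $h \in \mathcal{H}_n$.

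The polynomial $h$ vanishes for $x=0$ by assumption, and for $x=-1$ by the Hirzebruch--Riemann--Roch theorem. The first substitution kills $\mathsf{c}$ and leaves $\mathsf{a},\mathsf{b}$ algebraically independent. The second kills $\mathsf{a}+\mathsf{b}$ and leaves $\mathsf{a},\mathsf{c}$ algebraically independent. Hence $h=\mathsf{c}(\mathsf{a}+\mathsf{b})h'$ for some $h' \in \mathcal{H}$.

Now put $\delta_l=[X_{3,l}]-[X'_{3,l}]$ and $j=4\delta_3-3\delta_4 \in J_3$. By Lemma \ref{lem:examples}, $s_3(j)=0$ and $h^{1,1}(j)=-1$. The numbers $c_1^3$ and $c_1c_2$ vanish on $j$ because its Hilbert polynomial does, so all Chern numbers of $j$ vanish. By the preceding paragraph, $j=(0,-\mathsf{c}(\mathsf{a}+\mathsf{b}))$. If $w' \in \mathcal{C}$ lifts $h'$, then $w=-jw'$ lies in $J$.
\end{proof}

\appendix
\section{Flips of triangulated discs}
\label{sec:flips}

The following version of Wagner's theorem \cite{Wag36} is classical. We include a proof because we need the boundary to stay fixed and every triangulation to be simplicial.

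\begin{lemma}
\label{lem:wagner}
Two simplicial triangulations of a disc with the same boundary cycle and the same number of interior vertices are related by flips, up to an isomorphism fixing the boundary.
\end{lemma}

\begin{proof}
We use induction on the number of interior vertices. If there are none, fix a vertex $a$. Unless all diagonals contain $a$, some triangle $abc$ has $bc$ as a diagonal, and flipping it raises the degree of $a$. So every triangulation can be flipped to the fan at $a$.

Let $v$ be an interior vertex, with neighbors $u_1,\dots,u_d$ in cyclic order. If $d \geq 4$, then by planarity $u_1u_3$ and $u_2u_4$ are not both edges. So $vu_2$ or $vu_3$ can be flipped, which lowers $d$. We may therefore assume that each of the two triangulations is obtained from a smaller one by inserting a vertex $v$ of degree $3$ into a triangle. By induction, the smaller triangulations are related by flips.

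Suppose that $v$ is inserted in $abc$, and let $bcd$ be an adjacent triangle of the smaller triangulation. Flip $bc$ to $vd$. If we next flip $va$ to $bc$, we have moved $v$ into $bcd$. If instead $ad$ is not an edge and we flip $vb$ to $ad$, we have performed the flip of $bc$ in the smaller triangulation, with $v$ now in $acd$. Flips that do not involve the triangle containing $v$ can be performed directly. So we can follow the flips of the smaller triangulations, and then move $v$ to the required triangle.
\end{proof}

\end{document}
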